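\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\step}[1]{\par\medskip\noindent{\small\textit{#1}}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\title{A Short Proof of the Harnack Inequality for some\\ Singular Anisotropic Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Ciani, Skrypnik and Vespri proved H\"older continuity and an intrinsic Harnack inequality for bounded weak solutions of
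\[
\sum_{i=1}^s\partial_{ii}u+\sum_{i=s+1}^N\partial_iA_i(x,u,\nabla u)=0,\qquad 1\le s\le N-1,
\]
where the $A_i$ have $p$-growth, $1<p<2$. We give a short, self-contained proof of both results, in the same ranges of exponents. Positivity is expanded by a linear maximum principle in which the truncation level acts as time. No integral Harnack inequality, $L^1$--$L^\infty$ estimate or anisotropic embedding is needed.

\medskip\noindent\textbf{MSC 2020:} 35J75, 35B65, 35B50.

\medskip\noindent\textbf{Key Words:} Anisotropic $p$-Laplacian, Intrinsic Harnack Inequality, H\"older Continuity, Expansion of Positivity, Maximum Principle.
\end{abstract}

\section{Introduction}

The model for the equations treated here is
\begin{equation}\label{model}
\sum_{i=1}^s\partial_{ii}u+\sum_{i=s+1}^N\partial_i\big(|\partial_iu|^{p-2}\partial_iu\big)=0,\qquad 1<p<2 .
\end{equation}
Its two parts have different homogeneities, so the sets on which estimates hold must be adapted to the size of the solution. Ciani, Skrypnik and Vespri \cite{CSV} showed that bounded solutions are H\"older continuous and that, in a supercritical range of $p$, they satisfy an intrinsic Harnack inequality. Our purpose is to prove these theorems by a much shorter argument. Beyond the calculus of Sobolev functions, we use only the Poincar\'e inequality on a ball and the Sobolev inequality in $W^{1,1}$.

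\subsection{The level as a time variable}

Put $n=N-s$ and write $x=(y,z)\in\R^s\times\R^n$. Suppose that a positive solution is at least $1$ on a fixed part of every slice $y=\text{const}$. The main difficulty is to show that, for small $k$, the set $[u<k]$ occupies little of every slice. We measure this set by
\[
V(y,k)=\int\Big[1-f\Big(\frac{u(y,z)}{k}\Big)\Big]\,d\mu(z),
\]
where $\mu$ is a probability measure and $f$ is a concave function rising from $f(0)=0$ to $f(1)=1$. Instead of comparing a sequence of levels, we differentiate with respect to $k$. It turns out that for each $\eps>0$ there is $T$ such that
\[
V\le T\,k\,\partial_kV+\eps\big(k^{2-p}\Delta_yV+\gamma\big),
\]
with $\gamma$ independent of $\eps$. This is a \emph{linear} heat inequality with absorption, in the time variable $\log(1/k)$. Comparison with the function $k^{1/T}+|y|^2+\eps(2s+\gamma)$ shows at once that $V(0,k)$ is small.

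\subsection{Definitions and Main Results}

Let $\Omega\subset\R^N$ be open and bounded, $1\le s\le N-1$ and $1<p<2$. Consider
\begin{equation}\label{eq}
\sum_{i=1}^s\partial_{ii}u+\sum_{i=s+1}^N\partial_iA_i(x,u,\nabla u)=0\qquad\text{in }\Omega,
\end{equation}
where the $A_i$ are Carath\'eodory functions such that
\begin{equation}\label{structure}
\sum_{i=s+1}^NA_i(x,u,\xi)\,\xi_i\ge C_1\sum_{i=s+1}^N|\xi_i|^p-C,\qquad
|A_i(x,u,\xi)|\le C_2|\xi_i|^{p-1}+C,
\end{equation}
with $C_1,C_2>0$ and $C\ge0$. The \emph{data} are $N,s,p,C_1,C_2,C$. Let $W^{1,[2,p]}_{loc}$ be the space of locally integrable functions with $D_yu\in L^2_{loc}$ and $D_zu\in L^p_{loc}$. A \emph{solution} is a function $u\in L^\infty_{loc}\cap W^{1,[2,p]}_{loc}$ that satisfies the weak form of \eqref{eq} for all compactly supported test functions in $W^{1,[2,p]}_{loc}$.

\begin{theorem}\label{holder}
Every bounded solution of \eqref{eq}--\eqref{structure} has a representative which is locally H\"older continuous in $\Omega$, with an exponent depending only on the data.
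\end{theorem}

Pointwise values always refer to this representative. We write $B'$ for balls of $\R^s$ and $B''$ for balls of $\R^n$. For $\bar x=(\bar y,\bar z)$ and $\theta,h,r>0$ we set
\[
Q_{\theta,r}(\bar x)=B'_\theta(\bar y)\times B''_r(\bar z),\qquad
\theta(h,r)=h^{\frac{2-p}2}r^{\frac p2},\qquad
Q[h,r](\bar x)=Q_{\theta(h,r),r}(\bar x).
\]
The main theorem is the following.

\begin{theorem}\label{harnack}
Assume that
\begin{equation}\label{chi}
\chi:=p+(N-s)(p-2)>0,
\end{equation}
and fix any $\lambda>1$. There are $K>1$ and $\bar\delta_o\in(0,1)$, depending only on the data and $\lambda$, with the following property. Let $u\ge0$ be a bounded solution of \eqref{eq}--\eqref{structure}, let $u(x_o)>0$, and let $\rho>0$ satisfy
\begin{equation}\label{room}
Q_{\cM,\lambda\rho}(x_o)\subset\Omega,\qquad \cM=\|u\|_{L^\infty(\Omega)}^{\frac{2-p}2}\,\rho^{\frac p2}.
\end{equation}
Then either $u(x_o)\le K\rho$, or
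\[
u(x_o)\le K\inf_{Q_{\theta,\rho}(x_o)}u,\qquad \theta=\bar\delta_o\,u(x_o)^{\frac{2-p}2}\rho^{\frac p2}.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CSV}. In the arXiv version of that paper the inclusion \eqref{room} is printed with $\lambda=1$, although the proof uses larger polydiscs. Some margin is necessary. For $t>0$, the function $u=t(\rho-z_1)$ is a positive solution of \eqref{model} in $\Omega=Q_{\cM,\rho}(0)$, where $\cM=\theta(2t\rho,\rho)$. It has $u(0)=t\rho$ and infimum zero on every $Q_{\theta,\rho}(0)$, so both alternatives fail when $t>K$. Theorem \ref{harnack} allows an arbitrarily small margin. In particular, under the inclusion as printed, the conclusion holds with $\rho/\lambda$ in place of $\rho$, for every $\lambda>1$. The additional assumption of \cite{CSV}, that truncations of solutions are subsolutions, is not needed here.
\end{remark}

Both theorems follow from the next one, which holds for all $1<p<2$.

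\begin{theorem}\label{expansion}
Let $q\in[2-p,1)$, $\lambda\in(1,2]$ and $\alpha\in(0,1]$. There are $\Gamma\ge1$, depending only on the data and $q$, and $\delta\in(0,1)$, depending also on $\lambda$ and $\alpha$, with the following property. Let $h,r>0$ and $\theta=\theta(h,r)$. Let $u$ be a solution of \eqref{eq}--\eqref{structure} in $Q_{9\theta,2\lambda r}(\bar x)$, with $u\ge r$ there. If
\begin{equation}\label{exp-hyp}
\big|[u\ge\Gamma\alpha^{-1/q}h]\cap Q_{\theta,r}(\bar x)\big|\ge\alpha\,|Q_{\theta,r}|,
\end{equation}
then $u\ge\delta h$ almost everywhere in $Q_{2\theta,2r}(\bar x)$.
\end{theorem}

The condition $u\ge r$ is met by adding a constant to a nonnegative solution. The explicit power $\alpha^{-1/q}$, with $q$ as close to $1$ as we wish, is what will bring in the range \eqref{chi}.

\subsection{Novelty and Significance}

For anisotropic equations with rough coefficients, H\"older continuity is known when the exponents are close to each other \cite{DGV16}, or under additional structural hypotheses; see the survey \cite{MV}. Equation \eqref{eq} with $s=1$ was treated by Liao, Skrypnik and Vespri \cite{LSV}, using the exponential change of variables of \cite{DGV10a}. For general $s$, the only proofs of Theorem \ref{harnack} known to us are that of \cite{CSV} and its variant by Baldelli, Ciani, Skrypnik and Vespri \cite{BCSV}. The variant avoids the use of continuity and keeps the other ingredients.

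Those proofs have two long parts, and we dispense with both.

The first is a shrinking lemma in the style of Chen and DiBenedetto \cite{CD}. It is a recursion over discrete levels, with several cases according to the sign of the derivative of an auxiliary function. We replace it by the comparison argument described above (Lemma \ref{shrink}), which may be regarded as a continuous form of their recursion.

The second is an $L^1$--$L^\infty$ Harnack estimate \cite[Theorem 1.4]{CSV}, which takes three iterations and Troisi's embedding. Following the parabolic scheme of \cite{DGV10b}, it serves to turn an upper bound on one slice into an upper bound on a polydisc. We neither use nor reprove it. We select a point in all the variables at once, so that the upper bound comes for free. The selected point may leave the slice through $x_o$, but under \eqref{chi} a single application of Theorem \ref{expansion} carries positivity back to that slice.

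Several ingredients are borrowed. Integrating in the singular variables, and the mean value identity with the weight $t^2-|y|^2$, come from \cite{CSV}. The combination of a logarithmic estimate with a weighted Poincar\'e inequality goes back to Moser \cite{Moser}, and to \cite{CD} for singular equations. Controlling a local mass by means of a high power of a cutoff is a device of Herrero and Pierre \cite{HP}, and adding a constant to absorb inhomogeneous terms is one of Serrin \cite{Serrin}. Lemma \ref{critical} is De Giorgi's \cite{DG}; isotropic embeddings are used for it in the anisotropic setting also in \cite{Adi}. Selecting a point and then expanding positivity from it is the method of Krylov and Safonov \cite{KS}, as used in \cite{DGV10b,CSV}.

\subsection{Structure of the paper}

Section \ref{s:prelim} contains four elementary lemmas. Theorems \ref{expansion}, \ref{holder} and \ref{harnack} are proved in Sections \ref{s:exp}, \ref{s:holder} and \ref{s:harnack}, respectively.

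\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item[-] Balls and polydiscs are open, and are centred at the origin unless a centre is shown.
\item[-] $[u>k]$ is the set where $u>k$, and $\log_+=\max\{\log,0\}$. Until continuity is proved, bounds, infima and oscillations are essential ones.
\item[-] The letter $\gamma$ denotes a positive constant that may change from line to line. It depends on the data and on the parameters indicated in each statement.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Functional and standard tools}

\begin{lemma}\label{poincare}
Let $R\in(2,4]$. Let $\zeta\in C_o^\infty(B''_R)$ be radial and nonincreasing in $|z|$, with $0\le\zeta\le1$ and $\zeta=1$ on $B''_2$. If $g\in W^{1,p}_{loc}(B''_R)$ vanishes on a subset of $B''_2$ of measure at least $\beta>0$, then
\[
\int|g|^p\zeta^p\,dz\le\gamma(n,p,\beta)\int|Dg|^p\zeta^p\,dz .
\]
\end{lemma}

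\begin{proof}
For $0<t<1$, the set $B=[\zeta^p>t]$ is a ball between $B''_2$ and $B''_4$. If $g_B$ is the mean of $g$ over $B$, the Poincar\'e inequality gives $\beta|g_B|^p\le\int_B|g-g_B|^p\le\gamma\int_B|Dg|^p$. Hence $\int_B|g|^p\le\gamma\int_B|Dg|^p$. Integrate in $t$.
\end{proof}

\begin{lemma}\label{mean}
Let $0\le W\in L^\infty(B'_9)$ satisfy $\Delta W\le bW$ in the sense of distributions, for a constant $b\ge0$. Then
\[
\int_{B'_1}W\,dy\le\gamma(s,b)\,W(y_o)\qquad\text{for a.e. }y_o\in B'_4 .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $W$ is smooth. For $0<t\le5$ let $I(t)$ be the mean of $W$ over $B'_t(y_o)$. An integration by parts gives
\[
I'(t)=\frac1{t|B'_t|}\int_{B'_t(y_o)}(y-y_o)\cdot DW
=\frac1{2t|B'_t|}\int_{B'_t(y_o)}\big(t^2-|y-y_o|^2\big)\Delta W\le\frac{bt}2\,I(t).
\]
Thus $I(5)\le e^{25b/4}W(y_o)$, and $B'_1\subset B'_5(y_o)$.
\end{proof}

\subsection{Properties of solutions to \eqref{eq}--\eqref{structure}}

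Put $c_1=C_1$ and $c_2=\sqrt n\,(C_2+C)$. For $\kappa>0$ and an open set $E$, let $\cS_\kappa(E)$ be the class of $u\in L^\infty_{loc}(E)\cap W^{1,[2,p]}_{loc}(E)$ that solve $\Delta_yu+\operatorname{div}_za=0$ weakly, for some measurable $a:E\to\R^n$ with
\begin{equation}\label{class}
a\cdot D_zu\ge c_1|D_zu|^p-c_2\kappa^p,\qquad |a|\le c_2\big(|D_zu|^{p-1}+\kappa^{p-1}\big).
\end{equation}
Solutions of \eqref{eq}--\eqref{structure} belong to $\cS_1$. Adding a constant or changing the sign preserves both the set of solutions with given data and each class $\cS_\kappa$. Moreover, if $u\in\cS_\kappa$, then
\begin{equation}\label{scaling}
v(y,z)=h^{-1}u\big(\bar y+\theta(h,r)\,y,\ \bar z+rz\big)\qquad\text{belongs to }\cS_{\kappa r/h},
\end{equation}
the new field being $(r/h)^{p-1}a$. This change of variables turns $Q[h,r](\bar x)$ into $Q_{1,1}$.

\begin{lemma}[Critical mass]\label{critical}
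For each $L\ge1$ there is $\nu(L)\in(0,1)$, depending only on $L$ and the data, with the following property. Let $Q=Q[h,r](\bar x)$, and let $u\in\cS_\kappa(Q)$ with $\kappa r\le h$. If
\[
u\le Lh\ \text{ in }Q\qquad\text{and}\qquad|[u>0]\cap Q|\le\nu(L)\,|Q|,
\]
then $u\le h/2$ in the concentric polydisc with halved radii.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume $h=r=1$, $\bar x=0$ and $\kappa\le1$. For $j\ge0$ set
\[
k_j=\tfrac12-2^{-j-1},\qquad t_j=\tfrac12+2^{-j-1},\qquad E_j=[u>k_j]\cap Q_{t_j,t_j}.
\]
Take $\eta\in C_o^\infty(Q_{t_j,t_j})$ with $0\le\eta\le1$, $\eta=1$ on $Q_{t_{j+1},t_{j+1}}$ and $|D\eta|\le\gamma2^j$. Testing with $\psi=(u-k_j)_+\eta^2$ gives
\[
\int_{E_j}\big(|D_yu|^2+c_1|D_zu|^p-c_2\big)\eta^2\le2L\int_{E_j}\big(|D_yu|+c_2|D_zu|^{p-1}+c_2\big)\eta|D\eta| .
\]
Since $\eta^{p/(p-1)}\le\eta^2$, Young's inequality yields $\int_{E_j}(|D_yu|^2+|D_zu|^p)\eta^2\le\gamma4^j|E_j|$. Using $|Du|\le2+|D_yu|^2+|D_zu|^p$, we obtain $\int|D\psi|\le\gamma4^j|E_j|$. On $E_{j+1}$ we have $\psi\ge2^{-j-2}$, so the Sobolev inequality $\|\psi\|_{N/(N-1)}\le\gamma\|D\psi\|_1$ gives
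\[
|E_{j+1}|\le\big(\gamma\,8^j|E_j|\big)^{\frac N{N-1}}.
\]
If $|E_0|$ is small enough, then $|E_j|\le8^{-Nj}|E_0|$ by induction. Hence $|E_j|\to0$.
\end{proof}

The only other use of the equation is in the next lemma. For $q\in[2-p,1)$ define
\[
m=\frac{pq}{2-p}\ge p,\qquad
f(\tau)=\frac{\tau^q-q\tau}{1-q}\ \text{ for }0\le\tau\le1,\qquad f(\tau)=1\ \text{ for }\tau\ge1 .
\]
The function $f$ is concave, of class $C^1$ on $(0,\infty)$, and strictly increasing on $[0,1]$. For $0<\tau<1$,
\begin{equation}\label{f}
\tau^q\le f(\tau)\le\frac{\tau^q}{1-q},\qquad 0\le f'(\tau)\le\frac{q\,\tau^{q-1}}{1-q},\qquad f''(\tau)=-q\tau^{q-2}.
\end{equation}

\begin{lemma}[Slice inequality]\label{slice}
Let $v\in\cS_\kappa(B'\times B'')$ with $v\ge\kappa$, and let $\zeta\in C_o^\infty(B'')$ with $0\le\zeta\le1$. For $k>0$ put $\tau=v/k$ and $w(y)=\int f(\tau)\zeta^m\,dz$. Then, in the sense of distributions on $B'$,
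\begin{equation}\label{slice-ineq}
k^{2-p}\Delta w+\frac1\gamma\int_{[v<k]}\tau^{q+p-2}|D_z\log v|^p\zeta^m\,dz\le\gamma\int_{[v<k]}\tau^{q+p-2}\zeta^{m-p}\,dz .
\end{equation}
The integrals are taken in $B''$ at fixed $y$, with $\zeta^0=1$, and $\gamma$ depends only on the data, $q$ and $\|D\zeta\|_\infty$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_o^\infty(B')$. Since $f'$ is Lipschitz on $[\kappa/k,\infty)$, we may test with $f'(\tau)\zeta^m(z)\phi(y)$. As $f'(\tau)D_yv=kD_yf(\tau)$, the term containing $D\phi$ equals $-k\int w\,\Delta\phi\,dy$. Therefore
\[
k\int w\,\Delta\phi\,dy=\iint_{[v<k]}\Big\{\frac{f''(\tau)}k\big(|D_yv|^2+a\cdot D_zv\big)\zeta^m+mf'(\tau)\zeta^{m-1}a\cdot D\zeta\Big\}\phi\,dx .
\]
Put $G=|D_z\log v|$. Because $\kappa\le v$, \eqref{class} gives $a\cdot D_zv\ge v^p(c_1G^p-c_2)$ and $|a|\le c_2v^{p-1}(G^{p-1}+1)$. We drop the nonpositive term $f''(\tau)|D_yv|^2$ and use \eqref{f}. The expression in braces is then at most
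\[
k^{p-1}\tau^{q+p-2}\zeta^{m-p}\Big[-qc_1(G\zeta)^p+\gamma(G\zeta)^{p-1}+\gamma\Big].
\]
By Young's inequality the square bracket is at most $-\frac12qc_1(G\zeta)^p+\gamma$. Dividing by $k^{p-1}$ gives \eqref{slice-ineq}.
\end{proof}

\section{Proof of Theorem \ref{expansion}}\label{s:exp}

We apply the slice inequality twice. The first application, with the given $q$, passes from a measure estimate in a polydisc to one on almost every slice.

\begin{lemma}\label{spread}
Let $q\in[2-p,1)$. There is $\Gamma\ge1$, depending only on the data and $q$, with the following property. Let $v\in\cS_\kappa(Q_{9,2})$ with $v\ge\kappa$, and let $\alpha\in(0,1]$. If $|[v\ge\Gamma\alpha^{-1/q}]\cap Q_{1,1}|\ge\alpha|Q_{1,1}|$, then
\[
\big|[v(y,\cdot)\ge1]\cap B''_2\big|\ge\alpha\,\Gamma^{-q}\qquad\text{for a.e. }y\in B'_4 .
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_o^\infty(B''_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B''_1$. Put $k=\Gamma\alpha^{-1/q}$ and
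\[
W(y)=1+k^q\int f(v/k)\,\zeta^m\,dz .
\]
The choice of $m$ gives $v^{q+p-2}\zeta^{m-p}=(v^q\zeta^m)^{1-(2-p)/q}\le1+v^q\zeta^m$. Multiply \eqref{slice-ineq} by $k^{q+p-2}$ and drop the gradient term. By \eqref{f},
\[
\Delta W\le\gamma\int_{[v<k]}v^{q+p-2}\zeta^{m-p}\,dz\le\gamma W\qquad\text{in }B'_9,
\]
with $\gamma$ independent of $k$. By hypothesis $\int_{B'_1}W\ge\alpha k^q|Q_{1,1}|=\Gamma^q|Q_{1,1}|$. Lemma \ref{mean} then gives $W(y)\ge\Gamma^q/\gamma_1$ for a.e.\ $y\in B'_4$, where $\gamma_1\ge1$ depends only on the data and $q$.

On the other hand, $k^qf(v/k)$ is at most $k^q$ everywhere, and at most $1/(1-q)$ where $v<1$. Hence
\[
W(y)\le\gamma_2+k^q\big|[v(y,\cdot)\ge1]\cap B''_2\big|,\qquad\gamma_2=1+\frac{|B''_2|}{1-q}.
\]
Choose $\Gamma$ by $\Gamma^q=\gamma_1(\gamma_2+1)$. The measure in question is then at least $k^{-q}=\alpha\Gamma^{-q}$.
\end{proof}

The second application, with $q=2-p$, shows that low sublevel sets are small.

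\begin{lemma}\label{shrink}
Let $\lambda\in(1,2]$ and $\beta,\nu>0$. There is $k_o\in(0,1)$, depending only on the data and $\lambda,\beta,\nu$, with the following property. Let $v\in\cS_\kappa(Q_{4,2\lambda})$ with $v\ge\kappa$. If $|[v(y,\cdot)\ge1]\cap B''_2|\ge\beta$ for a.e.\ $y\in B'_4$, then
\[
\big|[v(y,\cdot)<k_o]\cap B''_{1+\lambda}\big|\le\nu\qquad\text{for a.e. }y\in B'_3 .
\]
\end{lemma}

\begin{proof}
Take $q=2-p$ in the definition of $f$, so that $m=p$. Fix a radial nonincreasing $\zeta\in C_o^\infty(B''_{2\lambda})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B''_{1+\lambda}$. Set $d\mu=\zeta^p\,dz/\int\zeta^p$ and, with $\tau=v(y,z)/k$,
\[
V(y,k)=\int\big[1-f(\tau)\big]\,d\mu,\qquad\text{so that}\qquad k\,\partial_kV=\int\tau f'(\tau)\,d\mu .
\]
Note that $0\le V\le1$, and that $V=0$ for $k\le\kappa$.

\step{STEP 1. A LINEAR INEQUALITY FOR $V$.}
Let $0<k\le1$. For a.e.\ $y\in B'_4$, the function $g=\log_+(k/v(y,\cdot))$ lies in $W^{1,p}_{loc}(B''_{2\lambda})$ and vanishes where $v\ge1$. Since $q+p-2=0$, the gradient term in \eqref{slice-ineq} is a multiple of $\int|Dg|^p\,d\mu$, and the right-hand side is bounded by a constant. Lemma \ref{poincare} therefore gives
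\begin{equation}\label{log}
c\int\log_+^p(1/\tau)\,d\mu\le k^{2-p}\Delta_yV+\gamma_o
\end{equation}
in the sense of distributions on $B'_4$. Here $c,\gamma_o>0$ depend only on the data, $\lambda$ and $\beta$.

Given $\eps>0$, put $T=\exp\big((c\eps)^{-1/p}\big)$. We claim that
\begin{equation}\label{elementary}
1-f(\tau)\le T\tau f'(\tau)+c\eps\log_+^p(1/\tau)\qquad\text{for all }\tau>0 .
\end{equation}
For $\tau\ge1$ both sides vanish. For $\tau\le1/T$ the last term is at least $1$. For $1/T<\tau<1$, concavity gives $1-f(\tau)\le(1-\tau)f'(\tau)\le T\tau f'(\tau)$. This proves the claim.

Integrating \eqref{elementary} with respect to $\mu$ and using \eqref{log}, we find for every $k\in(0,1]$
\begin{equation}\label{heat}
V\le T\,k\,\partial_kV+\eps\big(k^{2-p}\Delta_yV+\gamma_o\big)\qquad\text{in }\mathcal D'(B'_4).
\end{equation}

\step{STEP 2. COMPARISON.}
Fix $y_o\in B'_3$, and let $V_\sigma$ be the mollification of $V$ in $y$ with radius $\sigma<3-|y_o|$. On the compact set $Z=\overline{B'_1(y_o)}\times[0,1]$, the function $V_\sigma$ (extended by zero at $k=0$) is continuous, smooth in $y$ and $C^1$ in $k$. By linearity it satisfies \eqref{heat} pointwise. Define
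\[
b(y,k)=k^{1/T}+|y-y_o|^2+\eps(2s+\gamma_o).
\]
Then $V_\sigma<b$ on $\partial Z$: indeed $V_\sigma=0$ for $k=0$, and $b>1$ on the rest of the boundary. Suppose that $V_\sigma-b$ has a positive maximum on $Z$. It is attained at an interior point, where $Tk\,\partial_kV_\sigma=Tk\,\partial_kb=k^{1/T}$ and $\Delta_yV_\sigma\le\Delta_yb=2s$. At that point \eqref{heat} gives
\[
V_\sigma\le k^{1/T}+\eps(2s+\gamma_o)\le b,
\]
a contradiction. So $V_\sigma\le b$ on $Z$. Evaluating at $y=y_o$ and letting $\sigma\to0$, we obtain for each $k\in(0,1]$
\begin{equation}\label{Vsmall}
V(y_o,k)\le k^{1/T}+\eps(2s+\gamma_o)\qquad\text{for a.e. }y_o\in B'_3 .
\end{equation}

Finally, the definition of $V$ gives
\[
\big(1-f(\tfrac12)\big)\,\big|[v(y_o,\cdot)<k/2]\cap B''_{1+\lambda}\big|\le|B''_4|\,V(y_o,k).
\]
Choose first $\eps$, which fixes $T$, and then $k$, so that the right-hand side of \eqref{Vsmall} is at most $\nu(1-f(\frac12))/|B''_4|$. The lemma follows with $k_o=k/2$.
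\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{expansion}}

Define $v$ by \eqref{scaling} and put $\kappa=r/h$. Then $v\in\cS_\kappa(Q_{9,2\lambda})$ and $v\ge\kappa$, and \eqref{exp-hyp} is the hypothesis of Lemma \ref{spread}. Let $d=\lambda-1$, and let $\nu(1)$ be the constant of Lemma \ref{critical} for $L=1$. Lemma \ref{shrink} applies with $\beta=\alpha\Gamma^{-q}$ and $\nu=\nu(1)|B''_d|$, and provides $k_o$. We show that $v\ge k_o/2$ in $Q_{2,2}$, which is the theorem with $\delta=k_o/2$.

This is clear if $\kappa\ge k_o$, so assume $\kappa<k_o$. For any $\hat x\in Q_{2,2}$, the polydisc $Q=Q[k_o,d](\hat x)$ lies in $Q_{3,1+\lambda}$. By Fubini's theorem, $|[v<k_o]\cap Q|\le\nu(1)|Q|$. Since $\kappa d\le k_o$ and $k_o-v\le k_o$, Lemma \ref{critical} applies to $k_o-v$. It gives $v\ge k_o/2$ in a neighbourhood of $\hat x$. \qed

\section{H\"older Continuity. Proof of Theorem \ref{holder}}\label{s:holder}

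Take $\Gamma$ and $\delta$ from Theorem \ref{expansion} with $q=2-p$, $\lambda=2$ and $\alpha=1/2$. Set $H=2^{1/q}\Gamma$ and $\sigma=1-\delta/(4H)\in(3/4,1)$. All polydiscs in this section are centred at a point $x_o\in\Omega$, and $P(h,r)=Q_{9\theta(h,r),4r}(x_o)$. We claim that if $P(h,r)\subset\Omega$ and $r\le\delta h/2$, then
\begin{equation}\label{decay}
\osc_{P(h,r)}u\le2Hh\qquad\Longrightarrow\qquad\osc_{P(\sigma h,\,r/81)}u\le2H\sigma h .
\end{equation}
Indeed, the solutions $u_1=u-\inf_{P(h,r)}u$ and $u_2=2Hh-u_1$ take values in $[0,2Hh]$ on $P(h,r)$. One of them, say $u_i$, is at least $Hh$ on at least half of $Q[h,r]$. Theorem \ref{expansion}, applied to $u_i+r$, gives $u_i\ge\delta h-r\ge\delta h/2$ in $Q[h,r]$. So the oscillation of $u$ there is at most $2Hh-\delta h/2=2H\sigma h$. Since $p>1$, we have $P(\sigma h,r/81)\subset Q[h,r]$, and \eqref{decay} follows.

Let $x_o$ range over a compact subset of $\Omega$. Put $h_0=1+\|u\|_\infty$, and choose $r_0\le\delta h_0/2$ so small that $P(h_0,r_0)\subset\Omega$ for all these $x_o$. The numbers $h_j=\sigma^jh_0$ and $r_j=81^{-j}r_0$ satisfy $r_j\le\delta h_j/2$ for every $j$, so \eqref{decay} can be iterated. Also $\theta(h_j,r_j)\ge r_j$, so $P(h_j,r_j)$ contains the Euclidean ball $B_{r_j}(x_o)$. Hence
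\[
\osc_{B_{r_j}(x_o)}u\le2Hh_0\,\sigma^j\qquad\text{for all }j\ge0 .
\]
This is H\"older continuity with exponent $\log(1/\sigma)/\log81$. \qed

\section{Harnack inequality. Proof of Theorem \ref{harnack}}\label{s:harnack}

We may assume that $x_o=0$, $\lambda\le2$ and $u_o:=u(0)>\rho$. Theorem \ref{expansion} will be applied to $U=u+2\rho$ with radii $r\le2\rho$, so the condition $U\ge r$ always holds.

We first fix the constants, all of which depend only on the data and $\lambda$. Condition \eqref{chi} says that $n<p/(2-p)$. So we can choose $q\in[2-p,1)$ with
\begin{equation}\label{q}
\frac nq<\frac p{2-p}.
\end{equation}
Let $\ell=\lambda^{1/3}$. Let $\Gamma$ and $\delta(\alpha)$ be given by Theorem \ref{expansion} for this $q$, with $\ell$ in place of $\lambda$. Put
\[
L=\max\Big\{\frac\Gamma{\delta(1)},\ 16^{\frac1{2-p}}\Big\},
\]
and let $\nu=\nu(L)$ be the constant of Lemma \ref{critical}. By \eqref{q}, there is $\Lambda\ge1$ such that
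\begin{equation}\label{Lambda}
\Gamma\,\nu^{-1/q}\,\Lambda^{\frac nq-\frac p{2-p}}\le\frac14 .
\end{equation}
Lastly, take an integer $J$ so large that $r_0=2^{-J}\ell\rho$ satisfies
\begin{equation}\label{J}
10\,(r_0/\rho)^{p/2}\le1,\qquad(4\Lambda+2)\,r_0\le\rho,\qquad2r_0\le(\ell-1)\rho .
\end{equation}
For $j\in\mathbb Z$ set
\[
M_j=L^ju_o,\qquad r_j=2^{-j}r_0,\qquad\theta_j=\theta(M_j,r_j).
\]
Since $L^{2-p}2^{-p}\ge4$, we have $\theta_{j+1}\ge2\theta_j$.

\step{STEP 1. SELECTION OF A POINT.}
Starting from the origin for $j=0$, we construct points $x_j=(y_j,z_j)\in\Omega$ with
\begin{equation}\label{chain}
u(x_j)\ge M_j,\qquad|y_j|\le\theta_j,\qquad|z_j|\le2r_0-2r_j .
\end{equation}
If \eqref{chain} holds, then $M_j\le\|u\|_\infty$, and \eqref{J} gives
\begin{equation}\label{inside}
10\,\theta_j\le\cM,\qquad Q_{9\theta_j,4\Lambda r_j}(x_j)\subset Q_{\cM,\rho}\subset\Omega .
\end{equation}
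If $u>M_{j+1}$ at some point of $Q_{\theta_j,r_j}(x_j)$, call that point $x_{j+1}$. It satisfies \eqref{chain}, because $2\theta_j\le\theta_{j+1}$ and $r_j=2r_{j+1}$. Since $u$ is bounded, the construction stops at some index $j\ge0$, which we now keep fixed. Then
\[
u(x_j)\ge M_j\qquad\text{and}\qquad u\le LM_j\ \text{ in }Q_{\theta_j,r_j}(x_j).
\]
The continuous function $u-M_j/4$ exceeds $M_j/2$ at $x_j$, and $r_j\le\rho\le M_j$. Lemma \ref{critical}, with $h=M_j$ and $\kappa=1$, therefore forces
\begin{equation}\label{mass}
\big|[u>M_j/4]\cap Q_{\theta_j,r_j}(x_j)\big|>\nu\,|Q_{\theta_j,r_j}| .
\end{equation}

\step{STEP 2. RETURN TO THE SLICE $y=0$.}
We read \eqref{mass} in the wider polydisc
\[
Q_{\theta_j,\Lambda r_j}(x_j)=Q[h,\Lambda r_j](x_j),\qquad h=\Lambda^{-\frac p{2-p}}M_j .
\]
The set $[U>M_j/4]$ fills at least the fraction $\alpha=\nu\Lambda^{-n}$ of it. By \eqref{Lambda}, $\Gamma\alpha^{-1/q}h\le M_j/4$. In view of \eqref{inside}, Theorem \ref{expansion} applies and gives $U\ge\delta(\alpha)h$ in $Q_{2\theta_j,2\Lambda r_j}(x_j)$. Because $|y_j|\le\theta_j$, this set contains $Q_{\theta_j,r_j}(0,z_j)$. Put
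\[
c=\Gamma^{-1}\delta(\alpha)\,\Lambda^{-\frac p{2-p}}\in(0,1).
\]
We have proved the case $i=j$ of the estimate
\begin{equation}\label{descent}
U\ge\Gamma cM_i\qquad\text{in }Q[cM_i,r_i](0,z_j).
\end{equation}

\step{STEP 3. EXPANSION TO THE SCALE $\rho$.}
Suppose that \eqref{descent} holds for some $i$ with $-J<i\le j$. Then $2r_i\le r_{-J}=\ell\rho$, and by \eqref{J} and \eqref{inside},
\[
9\,\theta(cM_i,r_i)\le9\theta_j\le\cM,\qquad|z_j|+2\ell r_i\le(\ell-1)\rho+\ell^2\rho\le\lambda\rho .
\]
So, by \eqref{room}, we may apply Theorem \ref{expansion} at $(0,z_j)$ with $\alpha=1$, $h=cM_i$ and $r=r_i$. It gives $U\ge\delta(1)cM_i\ge\Gamma cM_{i-1}$ in the doubled polydisc. That polydisc contains $Q[cM_{i-1},r_{i-1}](0,z_j)$, since $r_{i-1}=2r_i$ and $\theta_{i-1}\le\theta_i$. Thus \eqref{descent} holds for $i-1$.

By induction, \eqref{descent} holds for $i=-J$. Put $c_o=cL^{-J}$, which does not depend on $j$. Since $|z_j|\le(\ell-1)\rho$, we conclude that
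\[
u+2\rho\ge c_ou_o\qquad\text{in }Q[c_ou_o,\ell\rho](0,z_j)\supset Q[c_ou_o,\rho](0).
\]
Let $K=4/c_o$ and $\bar\delta_o=c_o^{(2-p)/2}$. If $u_o>K\rho$, then $2\rho<c_ou_o/2$. Hence $u\ge c_ou_o/2\ge u_o/K$ in $Q_{\theta,\rho}$, with $\theta=\bar\delta_o\,u_o^{(2-p)/2}\rho^{p/2}$. \qed

\end{document}
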